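\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sg}{\operatorname{Sg}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\lS}{\operatorname{\underline{Sdim}}}
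\newcommand{\uS}{\operatorname{\overline{Sdim}}}
\newcommand{\dg}[1]{\langle #1\rangle}

\begin{document}

\title[Fukaya categories as $Q$-shaped derived categories]{Fukaya categories of surfaces as $Q$-shaped derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth and proper graded gentle algebras, or equivalently which proper partially wrapped Fukaya categories of surfaces, give $Q$-shaped derived categories in the sense of Holm and J{\o}rgensen. They are exactly those whose lower Serre dimension exceeds $-1$ and whose Euler form is not skew-symmetric. The bound $-1$ comes from a theorem about arbitrary shapes $Q$, and it is sharp. Ordinary algebras have lower Serre dimension at least $0$. We thus obtain smooth and proper $Q$-shaped derived categories which are not derived categories of rings, whatever non-zero commutative algebra is used for the coefficients.
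\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and $A$ a $\kk$-algebra. Holm and J{\o}rgensen \cite{HJ} attach a triangulated category $\D_Q(A)$ to each small $\kk$-linear category $Q$ that is locally bounded, has a Serre functor, and meets a few further requirements. We call such a $Q$ a \emph{shape}; see \ref{shapes}. Chain complexes, $N$-complexes, and periodic complexes are the diagrams of particular shapes.

Which triangulated categories does this construction produce? We study the question when $\D_Q(\kk)$ is \emph{smooth and proper}, that is, equivalent to the derived category of a smooth and proper dg algebra. This is so for chain complexes, for $N$-complexes \cite{IKM}, and for the large family of shapes in \cite{GHJS}. In all these cases $\D_Q(A)$ is in fact the ordinary derived category of another algebra. We show that this is not the general pattern, and we answer the question completely for graded gentle algebras. By \cite{HKK,LP}, the perfect derived categories of the smooth and proper ones are the partially wrapped Fukaya categories of graded surfaces with a stop on every boundary circle.

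The answer involves the lower and upper Serre dimensions $\lS$ and $\uS$, which are recalled in \ref{sdim}. The following is contained in Theorem~\ref{main}.

\begin{thmA}
For a connected, smooth, and proper graded gentle algebra $\Lambda$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] There is a shape $Q$ with $\D_Q(\kk)\simeq\D(\Lambda)$.
\item[(ii)] There is a shape $Q$ with $\D_Q(A)\simeq\D(A\otimes\Lambda)$ for every $\kk$-algebra $A$.
\item[(iii)] One has $\lS\Lambda>-1$, and the Euler form of $\Lambda$ is not skew-symmetric.
\end{enumerate}
\end{thmA}

Suppose the $i$-th boundary circle of the surface has $m_i$ stops and winding number $\omega_i$. By Chang, Elagin, and Schroll \cite{CES}, the inequality in (iii) says that $\omega_i<2m_i$ for all $i$. The condition on the Euler form removes only the surfaces with a single stop and an orientable line field.

The number $-1$ is not particular to surfaces. The next result is Theorem~\ref{general}.

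\begin{thmB}
Let $Q$ be a connected shape with $\D_Q(\kk)\simeq\D(\Lambda)$, where $\Lambda$ is any smooth and proper dg algebra such that $\per\Lambda$ is indecomposable and $\uS\Lambda>-1$. Then $\lS\Lambda>-1$, and the Serre functor of $Q$ acts freely on the objects of $Q$ with finitely many orbits.
\end{thmB}

The shapes used for Theorem~A are infinite cyclic coverings of Brauer graph algebras. Such a covering is given by an integer weight on each arrow, and it is essential that negative weights are allowed. Conversely, these shapes always give Fukaya categories under the following hypotheses; see Theorem~\ref{converse}.

\begin{thmC}
Let $Q$ be the covering of a Brauer graph algebra with multiplicities one, defined by weights that have sum $1$ around each vertex and positive sum around each face. There is a smooth and proper graded gentle algebra $\Lambda$ with $\D_Q(A)\simeq\D(A\otimes\Lambda)$ for every $\kk$-algebra $A$.
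\end{thmC}

An ordinary algebra has $\lS\geqslant0$. The interval between $-1$ and $0$ therefore supplies $Q$-shaped derived categories that tilting theory cannot reach; see Theorem~\ref{new}.

\begin{thmD}
For each real number $\delta$ with $-1<\delta<0$ there is a shape $Q$ such that $\D_Q(\kk)$ is smooth and proper with lower Serre dimension in $(-1,\delta]$. If $A$ is a non-zero commutative $\kk$-algebra, then $\D_Q(A)$ is not equivalent to the derived category of any ring.
\end{thmD}

Example~\ref{example} gives such a shape with only three orbits of objects.

The idea behind Theorem~A is that the trivial extension of $\Lambda$ may have a tilting object even when $\Lambda$ has none. In Section~\ref{sec:sg} we attach a dg category $\Sg(\Gamma)$ to a ribbon graph $\Gamma$ whose corners carry a cohomological degree and a weight. If the weights are $0$ and $1$, with a $1$ in each face, then $\Sg(\Gamma)$ is a Fukaya category. If the degrees vanish, it is the compact part of a $Q$-shaped derived category. Section~\ref{sec:slides} allows us to redraw $\Gamma$ on its surface without changing $\Sg(\Gamma)$, and Section~\ref{sec:normal} uses this to normalize either the degrees or the weights. The two obstructions are proved in Sections~\ref{sec:serre} and~\ref{sec:exc}.

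We close with the relation to earlier work. Tilting objects in stable categories of non-negatively graded self-injective algebras are due to Happel \cite{Ha} and Yamaura \cite{Ya}. They were carried over to $\D_Q(A)$ in \cite{GHJS}; see also \cite{Sl}. Jasso \cite{Ja} reduced the description of $\D_Q(A)$ to the case $A=\kk$, and we use his theorem.

The work closest in method is that of Opper and Zvonareva \cite{OZ}. They introduced graded versions of Brauer graph algebras and proved that their Morita class does not depend on the graph chosen on the surface. They combined this with the classification of line fields by Lekili and Polishchuk \cite{LP} to classify ordinary Brauer graph algebras up to derived equivalence. See \cite{CHQ} for related graded algebras. Section~\ref{sec:slides} and the use of \cite{LP} in Section~\ref{sec:normal} follow this strategy. We give direct proofs because we need a second grading and an arbitrary field; the two longer verifications are in Appendices~\ref{app:slide} and~\ref{app:spines}. The new results are the obstructions and the realization theorems stated above.

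We do not solve the recognition problem for all smooth and proper dg algebras. Condition (iii) is not sufficient there. A complex curve of genus two satisfies it, but has an uncountable Grothendieck group, whereas a connected shape has only countably many simple modules.

\section{Preliminaries and Notation}

Modules are right modules, $D=\Hom_\kk(-,\kk)$, and tensor products over dg algebras are derived. Equivalences are $\kk$-linear triangle equivalences, except that the negative assertion in Theorem~D needs no linearity.

\begin{ipg}\label{shapes}
A \emph{shape} is a small $\kk$-linear category $Q$ which is Hom-finite and locally bounded, has a Serre functor, has the Strong Retraction Property, and has a nilpotent pseudo-radical; see \cite[Setup~2.5 and Dfn.~7.3]{HJ}. These conditions are self-dual, so our use of right modules is harmless. We call $Q$ \emph{connected} if the locally finite graph that joins $p$ and $q$ whenever $Q(p,q)\neq0$ is connected.

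Since $\kk$ is a field, projective and injective $Q$-modules coincide, and $\D_Q(\kk)$ is the stable category of all $Q$-modules \cite[Thm.~6.5]{HJ}. It is compactly generated by the simple modules \cite[Thm.~D]{HJ2}, which correspond to the objects of $Q$. So its compact objects form the stable category $\stmod Q$ of finite-dimensional modules.

The Serre functor of $Q$ induces the Nakayama functor $\nu$. This is an exact autoequivalence which takes the projective cover of each simple module to its injective envelope. By Auslander--Reiten duality, $\nu[-1]$ is a Serre functor of $\stmod Q$.
\end{ipg}

\begin{thm}[{\cite[Thm.~1.1]{Ja}}]\label{jasso}
Let $Q$ be a shape. If the dg quotient $\D^b(\operatorname{mod}Q)/\per Q$ is Morita equivalent to a dg algebra $\Lambda$, then $\D_Q(A)\simeq\D(A\otimes\Lambda)$ for every $\kk$-algebra $A$.
\end{thm}

Jasso enhances $\stmod Q$ by complete resolutions, which amounts to the same. Indeed, let $\mathcal N$ be the dg category of complexes of finitely generated projectives with bounded cohomology, and $\mathcal N^+$ the subcategory of those bounded below. The acyclic complexes and $\D^b(\operatorname{mod}Q)/\per Q$ both map to $\mathcal N/\mathcal N^+$. These maps are quasi-equivalences, because taking high syzygies identifies all three homotopy categories with $\stmod Q$; cf.~\cite{Ri}.

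\begin{ipg}\label{sdim}
Let $\Lambda$ be a non-zero smooth and proper dg algebra. Then $\per\Lambda$ consists of the dg modules with finite-dimensional total cohomology, and it has the Serre functor $\Se=-\otimes_\Lambda D\Lambda$. For $X\in\per\Lambda$ put
\[
\dg X=\{i\in\Z\mid \Hom(\Lambda,X[i])\neq0\}.
\]
The \emph{Serre dimensions} of Elagin and Lunts \cite{EL} are
\[
\lS\Lambda=\liminf_{a\to\infty}\frac{-\max\dg{\Se^a\Lambda}}{a}
\qquad\text{and}\qquad
\uS\Lambda=\limsup_{a\to\infty}\frac{-\min\dg{\Se^a\Lambda}}{a}\,.
\]
Any other generator of $\per\Lambda$ gives the same numbers. The \emph{Euler form} is
$\chi(X,Y)=\sum_i(-1)^i\dim\Hom(X,Y[i])$.
\end{ipg}

Winding numbers $\omega$ of curves with respect to a line field are counted in half-turns, so the boundary of a disc has winding number $2$. Modulo $2$ they define a homomorphism on first homology, which vanishes precisely when the line field is orientable.

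\begin{thm}[{\cite[Thm.~1.2.4]{LP}}]\label{LP}
Consider two line fields on a compact connected oriented surface of genus $g$ with non-empty boundary, and assume they have the same winding number along each boundary circle $\partial_i$. In each of the following cases, a diffeomorphism fixing the boundary carries one of them to a line field homotopic to the other.
\begin{enumerate}
\item[(a)] $g=0$.
\item[(b)] $g=1$, and the number $\gcd(\omega(\alpha),\omega(\beta),\omega(\partial_1)+2,\omega(\partial_2)+2,\dots)$ is the same for both. Here $\alpha,\beta$ are non-separating simple curves giving a basis of first homology modulo the boundary.
\item[(c)] $g\geqslant2$, and both or neither are orientable. If they are orientable and all $\omega(\partial_i)\equiv2\pmod 4$, one also requires equal Arf invariants.
\end{enumerate}
\end{thm}

\begin{cor}\label{LPcor}
If some $\omega(\partial_i)$ is zero, then the conclusion of Theorem~\ref{LP} holds whenever both or neither of the line fields are orientable.
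\end{cor}

\begin{proof}
The number in (b) is then $2$ in the orientable case and $1$ otherwise, and the Arf invariant in (c) does not occur.
\end{proof}

\section{The Serre Dimension of a $Q$-Shaped Derived Category}\label{sec:serre}

\begin{stp}
In this section $\Lambda$ is a non-zero smooth and proper dg algebra.
\end{stp}

\begin{lem}\label{gaps}
There is an integer $c\geqslant1$ such that the following hold for all $X,Y\in\per\Lambda$.
\begin{enumerate}
\item[(a)] For every autoequivalence $F$ one has $\dg{FX}\subseteq\dg X+\dg{F\Lambda}+[-c,c]$.
\item[(b)] If $\Hom(X,Y)\neq0$, then $\dg X$ and $\dg Y$ are at distance at most $c$.
\item[(c)] If $X$ is indecomposable, then consecutive elements of $\dg X$ differ by at most $c$.
\end{enumerate}
\end{lem}

\begin{proof}
By smoothness there is a $c$ such that the bimodule $\Lambda$ is a direct summand of a finite iterated extension of bimodules $(\Lambda\otimes\Lambda)[j]$ with $|j|\leqslant c$. Tensoring with $X$ shows that $X$ is a direct summand of a finite iterated extension of modules $\Lambda[j-i]$ with $i\in\dg X$ and $|j|\leqslant c$. Apply $F$ to get (a), and $\Hom(-,Y)$ to get (b).

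By To\"en and Vaqui\'e \cite[\S2]{TV}, a smooth and proper dg algebra is a homotopy retract of a finite cell dg algebra $R$. Enlarge $c$ so that the finitely many free generators of $R$ have degrees in $[-c,c]$. As $R$ is cofibrant, the restriction of $X$ to $R$ is quasi-isomorphic to a dg module with zero differential. If $\dg X$ has a gap of length greater than $c$, then the parts of this module below and above the gap are both submodules. Restricting back along $\Lambda\to R$ decomposes $X$ non-trivially. This proves (c).
\end{proof}

\begin{lem}\label{slope}
Let $M$ be the bimodule $D\Lambda$ twisted on one side by an automorphism of $\Lambda$, and put $F=-\otimes_\Lambda M$. If $F^mW\cong W[r]$ for some $m\geqslant1$ and some non-zero $W\in\per\Lambda$, then $\lS\Lambda\leqslant r/m\leqslant\uS\Lambda$.
\end{lem}

\begin{proof}
Twisting by an automorphism fixes the module $\Lambda$ and commutes with $\Se$, so $F^a\Lambda\cong\Se^a\Lambda$. By Lemma~\ref{gaps}(a),
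\[
\dg W-ar\subseteq\dg W+\dg{\Se^{am}\Lambda}+[-c,c].
\]
Hence $\dg{\Se^{am}\Lambda}$ has an element whose distance from $-ar$ is bounded independently of $a$.
\end{proof}

\begin{thm}\label{general}
Assume that $\per\Lambda$ is not a product of two non-zero triangulated categories and that $\uS\Lambda>-1$. Let $Q$ be a connected shape with $\stmod Q\simeq\per\Lambda$. Then $\lS\Lambda>-1$, and $\nu$ generates a free action of $\Z$ on the simple $Q$-modules with finitely many orbits.
\end{thm}

\begin{proof}
Identify the two categories, so that $\nu\cong\Se[1]$. Fix $Q$-modules $G_i$ representing $\Lambda[-i]$, and put $I_a=\dg{\nu^aG_0}=\dg{\Se^a\Lambda}-a$. Since $\uS\Lambda>-1$, the numbers $\min I_a$ for $a\geqslant0$ are not bounded below.

\emph{The action is free.} The Serre functor of $Q$ is an automorphism of a connected locally finite graph. If one orbit is finite, then so are all orbits. In that case the composition factors of all the modules $\nu^aG_0$ lie in one finite set $\{L_1,\dots,L_r\}$. Then $I_a\subseteq\bigcup_j\dg{L_j}$ for all $a$, a contradiction.

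\emph{The inequality.} By freeness, for fixed $i$ the modules $G_i$ and $\nu^aG_0$ have disjoint supports when $a$ is large. Hence the distance from $0$ to $I_a$ tends to infinity with $a$.

Write $\Lambda=\bigoplus_sX_s$ with indecomposable $X_s$, and join $s$ to $t$ if $\Hom(X_s,X_t[j])\neq0$ for some $j$. This finite graph is connected because $\per\Lambda$ is indecomposable. Parts (b) and (c) of Lemma~\ref{gaps}, applied to the objects $\nu^aX_s$, now bound the gaps in $I_a$ independently of $a$. So for large $a$ all elements of $I_a$ have the same sign.

By Lemma~\ref{gaps}(a) with $F=\nu^{\pm1}$, there is a $c'$ such that for every $X$, each of $\dg X$ and $\dg{\nu X}$ lies in the $c'$-neighbourhood of the other. The sign of $I_a$ is therefore eventually constant, and it is negative because $\min I_a$ is not bounded below. Thus $M_a=\max I_a$ tends to $-\infty$.

Lemma~\ref{gaps}(a) also gives $M_{a+b}\leqslant M_a+M_b+c$. Choosing $b>0$ with $M_b+c<0$, we obtain
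\[
\lS\Lambda=-1-\limsup_{a\to\infty}\frac{M_a}{a}\geqslant-1-\frac{M_b+c}{b}>-1.
\]

\emph{There are finitely many orbits.} Let $L$ be a simple module. It is not projective, as $Q$ is connected and infinite. Put $\mu(a)=\max\dg{\nu^aL}$. Lemma~\ref{gaps}(a) gives
\[
\mu(a)\leqslant\mu(0)+M_a+c\qquad\text{and}\qquad\mu(0)\leqslant\mu(-a)+M_a+c.
\]
So $\mu(a)\to\mp\infty$ as $a\to\pm\infty$, in steps of size at most $c'$. Hence $|\mu(a)|\leqslant c'$ for some $a$. This makes $\nu^aL$ a quotient of one of the modules $G_i$ with $|i|\leqslant c'$, and these have only finitely many simple quotients up to isomorphism.
\end{proof}

\section{The Category $\Sg(\Gamma)$}\label{sec:sg}

\begin{dfn}
A \emph{ribbon graph} $\Gamma$ is a finite non-empty set $H$ of \emph{half-edges} with a fixed point free involution $h\mapsto\bar h$ and a permutation $\rho$, which together act transitively. Its \emph{edges} are the pairs $e(h)=\{h,\bar h\}$, its \emph{vertices} are the orbits of $\rho$, and its \emph{faces} are the orbits of $h\mapsto\rho^{-1}\bar h$. We also let $h$ label the \emph{corner} from $h$ to $\rho h$.

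A \emph{decoration} consists of a \emph{degree} $d\colon H\to\Z$, a \emph{weight} $w\colon H\to\Z$, and \emph{scalars} $\varepsilon\colon H\to\kk^\times$, such that every vertex $v$ satisfies
\[
\sum_{h\in v}d(h)=0\qquad\text{and}\qquad\sum_{h\in v}w(h)=1.
\]
For a face $f$ we set
\[
n(f)=\sum_{h\in f}(1-d(h))\qquad\text{and}\qquad m(f)=\sum_{h\in f}w(h).
\]
Thus $\sum_fn(f)=|H|$, and $\sum_fm(f)$ is the number of vertices.

A \emph{phase function} is a map $\varphi\colon H\to\Z$ with $d(h)=\varphi(h)-\varphi(\rho h)$. It exists and is unique up to a constant at each vertex. We call $\Gamma$ \emph{even} if some phase function makes $\varphi(h)+\varphi(\bar h)$ odd for all $h$. For $d=0$ this means that $\Gamma$ is bipartite.
\end{dfn}

\begin{con}\label{B}
For a decorated ribbon graph $\Gamma$, let $B=B(\Gamma)$ be the following dg category with zero differential. Its objects are the edges. Its morphisms have a basis consisting of two endomorphisms $1_e$ and $z_e$ of each edge $e$, and a morphism $(x,y)\colon e(x)\to e(y)$ for each pair of distinct half-edges $x,y$ at the same vertex. The only non-zero products of non-identity basis elements are
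\[
(y,u)\circ(x,y)=(x,u)\qquad\text{and}\qquad(y,x)\circ(x,y)=\varepsilon(x)\,z_{e(x)},
\]
where in the first formula $x,y,u$ are distinct and in this cyclic order. The degree and weight of $(x,y)$ are the sums over the corners passed on the way from $x$ to $y$. The element $z_e$ has degree $0$ and weight $1$. For $d=0$ and $\varepsilon=1$ this is the Brauer graph algebra of $\Gamma$ with multiplicities one.

The \emph{covering} $\widetilde B$ has objects $(e,j)$ with $j\in\Z$, and its morphisms $(e,j)\to(e',j')$ are the morphisms $e\to e'$ of weight $j'-j$. Its dg modules are the weight graded dg $B$-modules. We write $N(1)_j=N_{j+1}$ for the weight shift and put $P_e=B(-,e)$. Let $\D^{\mathrm{fd}}(\widetilde B)$ be the derived category of the dg modules with finite-dimensional total cohomology. We define the dg quotient
\[
\Sg(\Gamma)=\D^{\mathrm{fd}}(\widetilde B)/\per\widetilde B.
\]

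Replacing the objects of $B$ by shifts in degree and weight adds to $d$ and $w$ functions of the form $r(e(h))-r(e(\rho h))$. We call this \emph{regrading}. It does not affect $\Sg(\Gamma)$, the numbers $n(f)$ and $m(f)$, or evenness.
\end{con}

Let $\lambda$ be the linear form on $B$ that is $1$ on each $z_e$ and $0$ on the other basis elements. The pairing $(b,b')\mapsto\lambda(bb')$ is perfect: it matches $1_e$ with $z_e$ and $(x,y)$ with $(y,x)$. Hence
\begin{equation}\label{selfdual}
P_e(1)\cong DB(e,-).
\end{equation}

\begin{prp}\label{isshape}
If $d=0$, then $Q=\widetilde B$ is a connected shape and $\Sg(\Gamma)=\D^b(\operatorname{mod}Q)/\per Q$.
\end{prp}

\begin{proof}
As $B$ is finite-dimensional, $Q$ is Hom-finite and locally bounded. The non-identity basis elements span a nilpotent ideal, which gives the Strong Retraction Property and serves as the pseudo-radical. The pairing defined by $\lambda$ extends $(e,j)\mapsto(e,j+1)$ to a Serre functor. Finally, $Q$ is connected because $\Gamma$ is connected and $z_e$ joins $(e,j)$ to $(e,j+1)$.
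\end{proof}

\begin{ipg}\label{gentle}
A weight $w$ with values in $\{0,1\}$ is called a \emph{cut}. It selects one corner at each vertex, and so orders the half-edges at that vertex linearly. The weight zero part $\Lambda=B_0$ has the basis consisting of the $1_e$ and the $(x,y)$ with $x<y$, and it does not depend on $\varepsilon$. We view it as an algebra.

It is a connected finite-dimensional graded gentle algebra, and every such algebra arises in this way \cite{Sch,OPS}. Its arrows are the corners of weight $0$, and its relations are the products of two such corners that are consecutive in a face. It is smooth if and only if there is no cycle of relations \cite[\S3.1]{LP}, that is, if and only if $m(f)\geqslant1$ for all faces $f$. In that case its Koszul bimodule resolution is finite, so the modules $\Lambda(-,e)$ generate $K_0(\per\Lambda)$.

In the surface model of $\Lambda$, the faces are the boundary circles and $m(f)$ is the number of stops on $f$.
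\end{ipg}

Part (a) of the next result is a dg version of Happel's theorem \cite{Ha}. The proof of (b) is Green's walk \cite{Gr}.

\begin{prp}\label{happel}
Assume that $w$ is a cut with $m(f)\geqslant1$ for all faces $f$, and put $\Lambda=B_0$.
\begin{enumerate}
\item[(a)] There is a quasi-equivalence $\per\Lambda\to\Sg(\Gamma)$.
\item[(b)] Every face $f$ satisfies $\lS\Lambda\leqslant n(f)/m(f)-1\leqslant\uS\Lambda$.
\end{enumerate}
\end{prp}

\begin{proof}
We have $B=\Lambda\oplus M$ with $M=B_1$. The form $\lambda$ identifies $M$ with $D\Lambda$ as a right module, so $M$ is $D\Lambda$ twisted by an automorphism. In particular $F=-\otimes_\Lambda M$ is an autoequivalence of $\per\Lambda$.

(a): The weights of $B$ are non-negative. So placing a $\Lambda$-module in weight $0$ identifies $\per\Lambda$ with a full subcategory $\D_0$ of $\D^{\mathrm{fd}}(\widetilde B)$, and the subcategories $\D_0(j)$ generate $\D^{\mathrm{fd}}(\widetilde B)$ as a triangulated category.

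Let $\mathcal P_+$ and $\mathcal P_-$ be the thick subcategories generated by the $P_e(-j)$ with $j\geqslant0$ and with $j<0$, respectively. There are no non-zero morphisms from $\mathcal P_-$ to $\D_0$ or to $\mathcal P_+$. By \eqref{selfdual} there are none from $\D_0$ to $\mathcal P_+$. Dividing first by $\mathcal P_-$ and then by $\mathcal P_+$, we see that $\D_0\to\Sg(\Gamma)$ is fully faithful.

For $N\in\D_0$ there is a triangle $(FN)(-1)\to N\otimes_\Lambda B\to N\to{}$ with perfect middle term. Hence
\begin{equation}\label{shift}
N(1)\cong(FN)[1]\qquad\text{in }\Sg(\Gamma).
\end{equation}
As $F$ is invertible, the essential image of $\D_0$ contains every $\D_0(j)$, so it is all of $\Sg(\Gamma)$.

(b): Put $\alpha_h=(h,\rho h)$ if $\rho h\neq h$, and $\alpha_h=z_{e(h)}$ otherwise. Let $W_h=\alpha_hB\subseteq P_{e(\rho h)}$ and $h'=\rho^{-1}\bar h$. The kernel of composition with $\alpha_h$ on $P_{e(h)}$ is spanned by $z_{e(h)}$ and the elements $(x,\bar h)$, so it equals $W_{h'}$. The exact sequence
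\[
0\longrightarrow W_{h'}\longrightarrow P_{e(h)}\longrightarrow W_h[d(h)](w(h))\longrightarrow0
\]
gives $W_h(w(h))\cong W_{h'}[1-d(h)]$ in $\Sg(\Gamma)$. Going once around the face $f$ of $h$ yields $W_h(m(f))\cong W_h[n(f)]$.

Choose $h\in f$ with $w(h)=1$. Then $W=W_h(1)$ is a non-zero object of $\D_0$, and \eqref{shift} gives $F^{m(f)}W\cong W[n(f)-m(f)]$. Apply Lemma~\ref{slope}.
\end{proof}

\section{Slides and Surfaces}\label{sec:slides}

The next operation is a graded, one-ended form of Kauer's move \cite{Ka}.

\begin{dfn}\label{slide}
Let $h$ be a half-edge of a decorated ribbon graph $\Gamma$, put $t=\rho h$, and assume $e(h)\neq e(t)$. After regrading $e(h)$ we may assume $d(h)=1$ and $w(h)=0$. The \emph{slide} $\Gamma'$ is obtained by removing $h$ from its vertex and inserting it immediately after $\bar t$.

Its degrees and weights are determined by two rules. The elements $(x,y)$ with $x,y\neq h$ keep their degree and weight, and the new corner from $\bar t$ to $h$ has degree and weight $0$. Its scalars are $\varepsilon'(x)=\varepsilon(x)$ for $x\neq h$ and
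\[
\varepsilon'(h)=-\varepsilon(\bar t)\,\varepsilon(h)/\varepsilon(t).
\]
Note that $\varepsilon\mapsto\varepsilon'$ is a bijection.
\end{dfn}

\begin{prp}\label{slideprp}
The dg categories $\Sg(\Gamma)$ and $\Sg(\Gamma')$ are quasi-equivalent.
\end{prp}

\begin{proof}
This is verified in Appendix~\ref{app:slide}.
\end{proof}

\begin{stp}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. Let $V$ be a finite non-empty set of interior points, each the centre of a fixed small disc. A \emph{spine} is a graph embedded in the interior of $\Sigma$, with vertex set $V$, such that each complementary region is a half-open annulus containing one boundary circle. Edges are taken to be smooth, and radial near their ends.

A spine is a ribbon graph, with $\rho$ the counterclockwise rotation, and its faces correspond to the boundary circles. Every ribbon graph is a spine of the surface obtained by thickening it.

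Slides can be drawn on $\Sigma$. The new edge $e'$ is the third side of a triangle whose other sides are $e(h)$ and $e(t)$ and which contains the corner $h$.
\end{stp}

\begin{prp}\label{connected}
Any two spines of $(\Sigma,V)$ are related by slides, inverses of slides, and isotopies fixing $V$.
\end{prp}

\begin{proof}
This is verified in Appendix~\ref{app:spines}.
\end{proof}

\begin{con}\label{structure}
A \emph{structure} on $(\Sigma,V)$ is a pair $(\eta,\theta)$. Here $\eta$ is a line field on $\Sigma\setminus V$ which is radial in the fixed discs, and $\theta\in H^1(\Sigma\setminus V;\Z)$ has value $1$ on the counterclockwise circle about each point of $V$. A structure gives degrees and weights on every spine as follows.

On each edge choose a continuous real function $\varphi$ such that rotating $\eta$ by the angle $\pi\varphi$ gives the tangent line. Near the end $h$ it has an integer value $\varphi(h)$. Put $d(h)=\varphi(h)-\varphi(\rho h)$.

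Next choose a lift of each open edge to the infinite cyclic cover defined by $\theta$. Starting on the lift of $e(h)$ and turning through the corner $h$, one reaches a translate of the lift of $e(\rho h)$. Let $w(h)$ be the amount of translation.

Other choices, and isotopies of the spine, change $(d,w)$ only by a regrading.

Conversely, every pair $(d,w)$ on a ribbon graph comes from a structure on its thickening. To get $\eta$, choose a phase function and let the line field twist along each edge so that $\varphi$ runs from $\varphi(h)$ to $\varphi(\bar h)$. To get $\theta$, note that $\Sigma\setminus V$ deformation retracts onto the graph with one vertex for each edge and one arrow for each corner, on which $w$ is a $1$-cochain.
\end{con}

\begin{lem}\label{winding}
Let $\Gamma$ be a spine with the degrees and weights given by $(\eta,\theta)$.
\begin{enumerate}
\item[(a)] Consider the curve that follows the sides of a face $f$, with the face on its left. It has winding number $n(f)$, and $\theta$ has value $-m(f)$ on it. The circles about the points of $V$ have winding number $0$.
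\item[(b)] The line field $\eta$ is orientable if and only if $\Gamma$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The curve reaches the corner $h$ along $\rho h$ and leaves it along $h$. In between, it makes a left turn through a right angle, follows a small circle clockwise, and makes another such turn. This contributes $1$ to the winding number and $-w(h)$ to $\theta$. The sides contribute
\[
\sum_{h\in f}\bigl(\varphi(\bar h)-\varphi(h)\bigr)=\sum_{h\in f}\bigl(\varphi(\rho h)-\varphi(h)\bigr)=-\sum_{h\in f}d(h)
\]
to the winding number. The last assertion holds because $\eta$ is radial near $V$.

(b): Near $v\in V$ an orientation of $\eta$ points outwards or inwards; put $o(v)=0$ or $1$ accordingly. Orientations at the two ends $h\in v$ and $\bar h\in v'$ of an edge extend along the edge precisely when $\varphi(h)+o(v)+\varphi(\bar h)+o(v')$ is odd.
\end{proof}

\begin{thm}\label{invariance}
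Let $\Gamma$ and $\Gamma'$ be spines with the degrees and weights given by the same structure. For any scalars on $\Gamma$ there are scalars on $\Gamma'$ such that $\Sg(\Gamma)$ and $\Sg(\Gamma')$ are quasi-equivalent.
\end{thm}

\begin{proof}
By Propositions~\ref{slideprp} and~\ref{connected}, it suffices to check that Construction~\ref{structure} agrees with Definition~\ref{slide} for one slide.

Let $h'$ and $\bar h'$ be the ends of the new edge $e'$ next to $\bar t$ and $\bar h$. The corners of the triangle go from $h$ to $t$, from $\bar t$ to $h'$, and from $\bar h'$ to $\bar h$. The triangle is a disc, so the computation in Lemma~\ref{winding}(a) shows that their degrees have sum $3-2=1$ and their weights have sum $0$.

Make the choices on $e(h)$ so that the first corner has degree $1$ and weight $0$. Make those on $e'$ so that the second has degree and weight $0$. Then the third also has degree and weight $0$, so replacing $\bar h$ by $\bar h'$ changes no degree or weight. These are the rules in Definition~\ref{slide}.
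\end{proof}

\section{Two Normal Forms}\label{sec:normal}

The first lemma is an elementary case of the existence problem studied in \cite{EKS}.

\begin{lem}\label{maps}
Let $N,b,n_1,\dots,n_b\geqslant1$ and $g\geqslant0$ be integers with $\sum_in_i=2(N+b+2g-2)$. Consider ribbon graphs of genus $g$ with $N$ vertices and with faces of lengths $n_1,\dots,n_b$.
\begin{enumerate}
\item[(a)] If all $n_i$ are even and $N\geqslant2$, there is a bipartite one.
\item[(b)] If some $n_i$ is odd or $g\geqslant1$, there is a non-bipartite one.
\end{enumerate}
\end{lem}

\begin{proof}
We use two operations, both of which preserve the genus and non-bipartiteness. Attaching a leaf inside a face adds one vertex, increases the length of that face by $2$, and preserves bipartiteness. Drawing a chord, possibly a loop, divides a face of length $n$ into faces of any prescribed lengths $n',n''\geqslant1$ with $n'+n''=n+2$. This preserves bipartiteness when $n'$ and $n''$ are even.

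We argue by induction on $b$. Let $b=1$. For (a), join two vertices by $2g+1$ edges, with the same cyclic order at both ends; this graph has one face. For (b), take the standard graph of genus $g\geqslant1$ with one vertex and one face. In both cases attach leaves until there are $N$ vertices.

Let $b\geqslant2$ and $n_1\geqslant n_2\geqslant\cdots$. If $n_1=1$, the equation forces $b=2$, $N=1$, and $g=0$, and a single loop is as required. Otherwise replace $n_1,n_2$ by the single number $n_1+n_2-2\geqslant1$, realize the new data by induction, and draw a chord.

This is possible at once in case (a), and in case (b) if the new data still satisfy (b). If they do not, then $g=0$ and the new lengths are even. This forces $N\geqslant2$, so (a) applies to the new data. The chord then creates a face of odd length, so the result is not bipartite.
\end{proof}

\begin{dfn}
A decorated ribbon graph is \emph{exceptional} if it is even and has only one vertex.
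\end{dfn}

\begin{thm}\label{degzero}
Let $\Gamma$ be a decorated ribbon graph which is not exceptional and has $n(f)\geqslant1$ for all faces $f$. Then $\Sg(\Gamma)$ is quasi-equivalent to $\Sg(\Gamma_0)$ for a decorated ribbon graph $\Gamma_0$ with $d=0$.
\end{thm}

\begin{proof}
Realize $\Gamma$ as a spine of $(\Sigma,V)$ with a structure $(\eta,\theta)$. Let $g$ be the genus, and let $\Sigma'$ be $\Sigma$ with the open discs about $V$ removed. Since $\sum_fn(f)$ is twice the number of edges, the numbers $|V|$, $g$, and $n(f)$ satisfy the equation in Lemma~\ref{maps}.

If $\Gamma$ is even, then $|V|\geqslant2$, and all $n(f)$ are even by Lemma~\ref{winding}. If $\Gamma$ is not even, then some $n(f)$ is odd or $g\geqslant1$, because in genus zero the boundary circles generate $H_1(\Sigma')$. So Lemma~\ref{maps} gives a ribbon graph $\Gamma_0$ of genus $g$, with $|V|$ vertices and faces of lengths $n(f)$, which is bipartite if and only if $\Gamma$ is even.

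Embed $\Gamma_0$ as a spine of $(\Sigma,V)$ so that the face of length $n(f)$ contains the boundary circle of $f$. Let $\eta_0$ be a line field, radial in the discs, for which $\varphi=0$ along $\Gamma_0$. By Lemma~\ref{winding}, the line fields $\eta$ and $\eta_0$ have equal winding numbers along $\partial\Sigma'$, some of these are zero, and both or neither are orientable. By Corollary~\ref{LPcor} we can change the embedding so that $\eta_0$ and $\eta$ are homotopic on $\Sigma'$.

Then $\eta_0$ is obtained by rotating $\eta$ by $\pi\psi$ for a continuous function $\psi\colon\Sigma'\to\mathbb R$. This function is an integer constant on the circle about each $v\in V$, and we extend it over the discs by these constants. In Construction~\ref{structure} for $\Gamma_0$ and $\eta$ we may take $\varphi=\psi$ on all edges. This gives $d=0$, and Theorem~\ref{invariance} finishes the proof.
\end{proof}

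\begin{thm}\label{cutform}
Let $\Gamma$ be a decorated ribbon graph with $m(f)\geqslant1$ for all faces $f$. Then $\Sg(\Gamma)$ is quasi-equivalent to $\Sg(\Gamma_1)$ for a decorated ribbon graph $\Gamma_1$ whose weight is a cut and which has the same pairs $(n(f),m(f))$.
\end{thm}

\begin{proof}
Realize $\Gamma$ as a spine of $(\Sigma,V)$ with a structure $(\eta,\theta)$. Intersection numbers give an isomorphism $H_1(\Sigma,V\cup\partial\Sigma)\cong H^1(\Sigma\setminus V)$.

Since $\sum_fm(f)=|V|$, we can choose a path $\gamma_v$ from each $v\in V$ to $\partial\Sigma$ so that $m(f)$ of the paths end on the circle of $f$. The class of $\sum_v\gamma_v$ agrees with $\theta$ on the circles about $V$ and on the boundary circles. So the difference comes from $H_1(\Sigma)$. After inserting a loop into one path, we may assume that $\sum_v\gamma_v$ represents $\theta$.

Move the points of $V$ along these paths, keeping them distinct, until they lie close to $\partial\Sigma$. Extend this motion to an isotopy of $\Sigma$ fixing the boundary. Its final diffeomorphism carries each $\gamma_v$ to a path homotopic to a short segment from the new point to $\partial\Sigma$. After transporting everything by this diffeomorphism, we may thus assume that the $\gamma_v$ are disjoint short segments.

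There is now a spine $\Gamma_1$ that meets the segments only in $V$. Take a wedge of loops at one point of $V$ which is a deformation retract of $\Sigma$ and avoids the segments, and attach the other points as leaves. The weight of a corner of $\Gamma_1$ can be taken to be the number of segments in it, and this is a cut. Apply Theorem~\ref{invariance} and Lemma~\ref{winding}(a).
\end{proof}

\section{The Exceptional Case}\label{sec:exc}

\begin{stp}\label{setup}
Let $\Lambda$ be a connected, smooth, and proper graded gentle algebra. Write $\Lambda=B(\Gamma)_0$ as in \ref{gentle}.

The modules $\Lambda(-,e)$ are indecomposable and $\Gamma$ is connected, so $\per\Lambda$ is indecomposable. Since $\sum_fn(f)>0$, Proposition~\ref{happel}(b) gives $\uS\Lambda>-1$. If $\per\Lambda\simeq\stmod Q$ for a shape $Q$, then only one connected component of $Q$ has a non-zero stable category. We may replace $Q$ by that component, and then Theorem~\ref{general} applies.
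\end{stp}

\begin{lem}\label{euler}
The Euler form of $\Lambda$ is skew-symmetric if and only if $\Gamma$ is exceptional.
\end{lem}

\begin{proof}
Choose a phase function and put $u_v(e)=\sum_{h\in e\cap v}(-1)^{\varphi(h)}$. Writing $e$ for the module $\Lambda(-,e)$, the basis in \ref{gentle} gives
\[
\chi(e,e')+\chi(e',e)=\sum_vu_v(e)\,u_v(e').
\]
This form is zero precisely when all $u_v(e)$ are zero. That happens precisely when every edge $\{h,\bar h\}$ is a loop with $\varphi(h)+\varphi(\bar h)$ odd.
\end{proof}

\begin{ipg}\label{model}
Suppose $\Gamma$ has one vertex. Then it has one face and $2g$ edges for some $g\geqslant1$. The surface of $\Lambda$ has genus $g$ and one boundary circle, with one marked point and winding number $2-4g$. For algebraically closed $\kk$ we use the following parts of the geometric model of $\per\Lambda$; see \cite[Thm.~4.3]{HKK} and \cite{OPS}.
\begin{enumerate}
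\item[(1)] Every indecomposable object is a string object or a band object. A string object is given by a graded arc with both ends at the marked point. A band object $X$ satisfies $\Se X\cong X[1]$.
\item[(2)] Apart from identities, a basis of the graded morphisms between string objects is given by oriented intersections of arcs. The ends of arcs at the marked point are linearly ordered. Each pair of distinct ends gives a non-invertible basis morphism from the earlier to the later one, and the degrees of these morphisms are additive along the order.
\item[(3)] The string object $Z$ of the simple arc parallel to the boundary satisfies $\Se Z\cong Z[4g-1]$.
\end{enumerate}

The arc of $Z$ has no interior intersections, and one of its ends is the first in the order. So for a string object $X$, the space $\bigoplus_i\Hom(Z,X[i])$ has one basis element for each of the two ends of $X$. Call its degree the \emph{index} of that end. By (2), two different ends with the same index, belonging to string objects $X$ and $Y$, give a non-zero non-invertible morphism $X\to Y$ or $Y\to X$.
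\end{ipg}

\begin{prp}\label{exception}
If $\Gamma$ is exceptional, then there is no shape $Q$ with $\stmod Q\simeq\per\Lambda$.
\end{prp}

\begin{proof}
Suppose $Q$ is such a shape, and take it to be connected. By Theorem~\ref{general}, the functor $\nu\cong\Se[1]$ acts freely on the simple modules with a finite number $\ell$ of orbits. We show that $\ell>2g$ and that $\ell\leqslant2g$.

The group $K_0(\stmod Q)$ is the free abelian group on the simple modules, modulo the classes of the projective modules. Its group of $\nu$-coinvariants is therefore a quotient of $\Z^\ell$ by a non-zero subgroup, and has rank less than $\ell$.

On the other hand, $X\mapsto(\chi(e,X))_e$ maps $K_0(\per\Lambda)$ onto $\Z^{2g}$, as the simple $\Lambda$-modules are perfect. This map is $\nu$-invariant, because Lemma~\ref{euler} gives
\[
\chi(e,\nu X)=-\chi(X,e)=\chi(e,X).
\]
Hence $2g<\ell$.

The simple $Q$-modules correspond to objects of $\per\Lambda$ with endomorphism ring $\kk$ and no non-zero morphisms between distinct ones. Extending scalars to an algebraic closure preserves the analogous properties, and it reflects isomorphisms. So each simple module $L$ gives a string object or a band object.

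Suppose $L$ gives a band object. Then $\nu L\cong L[2]$, so a minimal projective presentation of $L$ gives an exact sequence
\[
0\longrightarrow\nu^{-1}L\longrightarrow P^1\longrightarrow P^0\longrightarrow L\longrightarrow0.
\]
No non-zero injective module embeds in $\operatorname{rad}P^0$, so the socle of $P^1$ is $\nu^{-1}L$. This is also the socle of $P^0$, whence $P^1\cong P^0$. Thus $\operatorname{rad}P^0$ is a quotient of $P^0$, and all composition factors of $P^0$ are isomorphic to $L$. In particular $\nu^{-1}L\cong L$, contrary to freeness.

So all simple modules give string objects. By \ref{model}, the indices of all their ends are pairwise distinct. Since $\nu Z\cong Z[4g]$, applying $\nu$ lowers both indices by $4g$. Each orbit of simple modules thus uses up two residue classes modulo $4g$, and different orbits use different classes. Hence $2\ell\leqslant4g$.
\end{proof}

\section{The Main Theorems and an Example}

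\begin{thm}\label{main}
For $\Lambda$ and $\Gamma$ as in Setup~\ref{setup}, conditions \textup{(i)--(iii)} of Theorem~A are equivalent to each other and to:
\begin{enumerate}
\item[(iv)] One has $n(f)\geqslant1$ for every face $f$, and $\Gamma$ is not exceptional.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i): Take $A=\kk$.

(i)$\Rightarrow$(iii): Passing to compact objects gives $\stmod Q\simeq\per\Lambda$. By Setup~\ref{setup} and Theorem~\ref{general} one has $\lS\Lambda>-1$. The Euler form is not skew-symmetric by Lemma~\ref{euler} and Proposition~\ref{exception}.

(iii)$\Rightarrow$(iv): Proposition~\ref{happel}(b) gives $n(f)/m(f)\geqslant1+\lS\Lambda>0$. The second assertion is Lemma~\ref{euler}.

(iv)$\Rightarrow$(ii): Proposition~\ref{happel}(a) and Theorem~\ref{degzero} give quasi-equivalences
\[
\per\Lambda\simeq\Sg(\Gamma)\simeq\Sg(\Gamma_0),
\]
where $\Gamma_0$ has $d=0$. By Proposition~\ref{isshape}, the covering $Q$ of $B(\Gamma_0)$ is a shape with $\Sg(\Gamma_0)=\D^b(\operatorname{mod}Q)/\per Q$. Apply Theorem~\ref{jasso}.
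\end{proof}

\begin{thm}\label{converse}
Let $\Gamma$ be a decorated ribbon graph with $d=0$ and with $m(f)\geqslant1$ for all faces $f$, and let $Q$ be the covering of $B(\Gamma)$. There is a connected, smooth, and proper graded gentle algebra $\Lambda$ such that $\D_Q(A)\simeq\D(A\otimes\Lambda)$ for all $\kk$-algebras $A$. For every face $f$ it satisfies
\[
-1<\lS\Lambda\leqslant n(f)/m(f)-1.
\]
\end{thm}

\begin{proof}
Take $\Gamma_1$ from Theorem~\ref{cutform} and put $\Lambda=B(\Gamma_1)_0$. The equivalences follow from Propositions~\ref{isshape} and~\ref{happel}(a) and Theorem~\ref{jasso}. The inequalities follow from Theorem~\ref{main} and Proposition~\ref{happel}(b).
\end{proof}

\begin{thm}\label{new}
Let $1\leqslant n<m$ be integers. There is a shape $Q$ such that $\D_Q(\kk)$ is smooth and proper with lower Serre dimension in $(-1,\,n/m-1]$. For every non-zero commutative $\kk$-algebra $A$, the category $\D_Q(A)$ is not triangle equivalent to the derived category of a ring.
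\end{thm}

\begin{proof}
Let $\Gamma$ be a cycle of length $n$ in the plane, with $m+1-n$ leaves attached on the outside. Put $d=0$ and $\varepsilon=1$. Give weight $1$ to the inner corners and to the corners at the leaves, and weight $0$ to the other corners. Then, at one vertex of the cycle, add $m-n$ to the inner corner and subtract $m-n$ from an outer corner.

The inner face has $(n(f),m(f))=(n,m)$, and the outer face has $m(f)=1$. Let $Q$ and $\Lambda$ be as in Theorem~\ref{converse}. This proves the first assertion; in particular $\lS\Lambda<0$.

Suppose $\D(A\otimes\Lambda)$ is the derived category of a ring. Then it has a compact generator $T$ such that $E=\RHom(T,T)$ has cohomology only in degree $0$. As $\Lambda$ is proper, $E$ is a perfect complex over $A$.

Let $\mathfrak p$ be a minimal prime of $A$ with residue field $K$, and represent $E_{\mathfrak p}$ by a minimal bounded complex of finitely generated free modules. Its highest non-zero term has non-zero cohomology by Nakayama's lemma. So does its lowest non-zero term, because the entries of the differential generate a nilpotent ideal, which has a non-zero annihilator. Thus the complex is concentrated in degree $0$.

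It follows that $T'=K\otimes_AT$ is a tilting object of $\per(K\otimes\Lambda)$. The Serre functor is then the derived tensor product with the dual of the ordinary algebra $\operatorname{End}(T')$. Hence $\Hom(T',\Se^aT'[i])=0$ for $a\geqslant0$ and $i>0$, which gives $\lS(K\otimes\Lambda)\geqslant0$. Serre dimensions are unchanged by field extensions, so this is a contradiction.
\end{proof}

\begin{exa}\label{example}
For $n=1$ and $m=2$ the graph $\Gamma$ is a loop with two leaves. The shape $Q$ has objects $X_j,Y_j,Z_j$ for $j\in\Z$ and arrows
\[
s\colon X_j\to X_{j+2},\qquad u\colon X_j\to Y_{j-1},\qquad v\colon Y_j\to Z_j,\qquad t\colon Z_j\to X_j.
\]
The relations are
\[
ss=0,\qquad ut=0,\qquad tvus=stvu,\qquad vustv=0.
\]
The Serre functor raises $j$ by one. The two faces have $(n(f),m(f))=(1,2)$ and $(5,1)$. Thus the compact part of $\D_Q(\kk)$ is the Fukaya category of a graded annulus with three stops. Its lower Serre dimension is at most $-\frac12$, so it has no tilting object.
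\end{exa}

\appendix

\section{Proof of Proposition~\ref{slideprp}}\label{app:slide}

Put $e=e(h)$ and $a=e(t)$. The morphism $(h,t)\colon e\to a$ has degree $1$ and weight $0$, so it defines a twisted complex $X$ on $e\oplus a$. Let $\mathcal E$ be the full dg subcategory of twisted complexes over $B(\Gamma)$ on $X$ and the edges other than $e$. Since $X$ and $a$ generate $e$, the covering of $\mathcal E$ is Morita equivalent to $\widetilde B$, and this equivalence preserves finite-dimensionality of total cohomology.

It therefore suffices to construct weight preserving quasi-isomorphisms
\[
\mathcal E\longleftarrow\mathcal E'\longrightarrow\mathcal E'/\mathcal I\cong B(\Gamma').
\]

\subsection*{A basis of $\mathcal E$}
Write $a^\circ$ for the summand $a$ of $X$, and $t^\circ,\bar t^\circ$ for its half-edges. Put $O=(H\setminus\{h\})\cup\{\bar t^\circ\}$. The morphisms of $\mathcal E$ have the following basis.
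\begin{itemize}
\item The elements $(x,y)$, where $x,y\in O\cup\{h,t^\circ\}$ lie over distinct half-edges at the same vertex. Whenever we write $(x,y)$ below, this condition is understood.
\item The endomorphisms $1$ and $z$ of each edge and of $a^\circ$.
\item The copies $i\colon a\to a^\circ$ and $p\colon a^\circ\to a$ of $1_a$.
\item The copies $z^+\colon a\to a^\circ$ and $z^-\colon a^\circ\to a$ of $z_a$.
\end{itemize}
Composition is that of $B(\Gamma)$, and the differential $\partial$ is the graded commutator with $(h,t^\circ)$.

\subsection*{The subcomplexes}
For $x\in O\setminus\{t\}$ one has
\[
\partial(x,h)=(x,t^\circ),\qquad
\partial(t,h)=\varepsilon(t)z^+,\qquad
\partial(t^\circ,h)=\varepsilon(t)z_{a^\circ}+\varepsilon(h)z_e.
\]
Let $\mathcal I$ be the span of the elements $(x,h)$ for $x\in O\cup\{t^\circ\}$ and of their differentials. By these formulae it is acyclic.

Let $\mathcal C$ be the span of the identities of the objects of $\mathcal E$, the elements $z$ of all edges of $\Gamma$, the elements $(x,y)$ with $x,y\in O$, and $i$ and $z^-$. All of these are cocycles. Put $\mathcal E'=\mathcal C\oplus\mathcal I$.

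The quotient complex $\mathcal E/\mathcal E'$ has a basis consisting of the pairs
\[
(t^\circ,y),\ (h,y)\quad\text{for }y\in O\setminus\{t\};\qquad p,\ (h,t);\qquad 1_e,\ (h,t^\circ).
\]
In each pair, $\partial$ sends the first element to plus or minus the second. Hence $\mathcal E'\to\mathcal E$ is a quasi-isomorphism of complexes.

\subsection*{Products involving $\mathcal I$}
Precompose a spanning element of $\mathcal I$ with a non-identity spanning element of $\mathcal C$. The result is a multiple of some $(x,h)$ or $(x,t^\circ)$ with $x\in O$, or of $z^+$. So it lies in $\mathcal I$.

Now postcompose an element of $\mathcal I$ with a non-identity spanning element of $\mathcal E'$. The only such element that starts at $h$ or $t^\circ$ is $(t^\circ,h)$. We have $(t^\circ,h)\circ(x,t^\circ)=0$, because $t=\rho h$ prevents $x,t,h$ from being in cyclic order. So all these products vanish.

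\subsection*{Products within $\mathcal C$}
Identify $O$ with the set of half-edges of $\Gamma'$, with $\bar t^\circ$ as the new position of $h$, and identify $X$ with the new edge. Define the missing basis elements of $B(\Gamma')$ by
\[
(\bar t,\bar t^\circ)=i,\qquad(\bar t^\circ,\bar t)=\varepsilon(\bar t)z^-,\qquad z_X=z_e.
\]
For $y\in O\setminus\{\bar t,\bar t^\circ\}$ at the vertex of $\bar t$ one has
\begin{align*}
i\circ(y,\bar t)&=(y,\bar t^\circ), & (\bar t^\circ,y)\circ i&=(\bar t,y),\\
(y,\bar t)\circ(\bar t^\circ,y)&=\varepsilon(\bar t)z^-, & (y,\bar t^\circ)\circ(\bar t,y)&=\varepsilon(\bar t)z^+\in\mathcal I.
\end{align*}
Modulo $\mathcal I$, these are the rules of Construction~\ref{B} for the cyclic order in which $\bar t^\circ$ immediately follows $\bar t$.

Next, $z^-\circ i=z_a$ and $i\circ z^-=z_{a^\circ}$. So every full cycle at $\bar t$ equals $\varepsilon(\bar t)z_a$, and every full cycle at $\bar t^\circ$ equals $\varepsilon(\bar t)z_{a^\circ}$. Modulo $\partial(t^\circ,h)$, the latter is $\varepsilon'(h)z_X$.

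The remaining non-zero products that involve $i$ are $i\circ(x,t)=(x,t^\circ)$ and $i\circ z_a=z^+$. They lie in $\mathcal I$, and the corresponding products in $B(\Gamma')$ are zero. All other products in $\mathcal C$ follow the same rules for $\Gamma$ as for $\Gamma'$.

Thus $\mathcal E'$ is a dg subcategory, $\mathcal I$ is an acyclic dg ideal in it, and $\mathcal E'/\mathcal I\cong B(\Gamma')$. Since $i$ has degree and weight $0$, the decoration is that of Definition~\ref{slide}. \qed

\section{Proof of Proposition~\ref{connected}}\label{app:spines}

We use a surgery argument of the kind found in \cite{Hat}. A \emph{diagonal} of a spine $\Gamma$ is an embedded arc in a face which joins two corners of that face, possibly equal. It cuts the face into an annulus and a disc. We call the disc its \emph{polygon}. Apart from the diagonal, the polygon has $r\geqslant0$ sides, and each edge of $\Gamma$ occurs at most twice among them.

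\begin{lem}\label{exchange}
If an edge $e$ occurs exactly once among the sides of the polygon of a diagonal $\gamma$, then $e$ can be replaced by $\gamma$ using slides, inverses of slides, and isotopies which move no other edge.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=1$ the arcs $e$ and $\gamma$ are isotopic. Otherwise some side $a\neq\gamma$ is adjacent to $e$, and it is a different edge. Draw the diagonal $e'$ that cuts off the triangle with sides $e$ and $a$. Replacing $e$ by $e'$ is a slide or the inverse of one, depending on the order of $e$ and $a$. Afterwards the polygon of $\gamma$ has one side fewer, and $e'$ occurs exactly once.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{connected}]
All spines of $(\Sigma,V)$ have the same number of edges. Suppose $\Gamma$ and $\Gamma'$ share a set $\Delta$ of edges, and let $\gamma$ be another edge of $\Gamma'$. It suffices to make $\gamma$ an edge of $\Gamma$ without moving $\Delta$. We may assume that $\gamma$ crosses $\Gamma$ transversely in finitely many points, none of them on $\Delta$.

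Suppose there is a crossing. Follow $\gamma$ from one end to its first crossing. This lies on a side $s$ of a face, and $s$ belongs to an edge $e\notin\Delta$. Turning there and running alongside $s$ to either of its ends gives two diagonals. Once they are pushed off the initial segment of $\gamma$, each crosses $\gamma$ fewer times than $e$ does.

The sides of their two polygons differ only by the side $s$. So $e$ occurs $k$ times in one polygon and $k+1$ times in the other, where $k\in\{0,1\}$. By Lemma~\ref{exchange} we can replace $e$ by one of the two diagonals, which lowers the number of crossings.

We may thus assume that $\gamma$ is a diagonal of $\Gamma$. Suppose every edge outside $\Delta$ occurred zero or two times among the sides of its polygon. Then the open polygon, together with the interiors of those edges outside $\Delta$ that occur twice, would be a component of $\Sigma\setminus(V\cup\Delta\cup\gamma)$ disjoint from $\partial\Sigma$. This is impossible, since each such component contains a face of $\Gamma'$. So some edge outside $\Delta$ occurs exactly once, and Lemma~\ref{exchange} replaces it by $\gamma$.
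\end{proof}

\begin{thebibliography}{99}

\bibitem{CES} W.~Chang, A.~Elagin, and S.~Schroll, \emph{Entropy of the Serre functor for partially wrapped Fukaya categories of surfaces with stops}, arXiv:2508.14860.

\bibitem{CHQ} M.~Christ, F.~Haiden, and Y.~Qiu, \emph{Perverse schobers, stability conditions and quadratic differentials II: relative graded Brauer graph algebras}, arXiv:2407.00154.

\bibitem{EKS} A.~L. Edmonds, R.~S. Kulkarni, and R.~E. Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. \textbf{282} (1984).

\bibitem{EL} A.~Elagin and V.~A. Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra \textbf{569} (2021).

\bibitem{GHJS} S.~Gratz, H.~Holm, P.~J{\o}rgensen, and G.~Stevenson, \emph{Tilting in $Q$-shaped derived categories}, preprint, 2024.

\bibitem{Gr} J.~A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. \textbf{17} (1974).

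\bibitem{HKK} F.~Haiden, L.~Katzarkov, and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017).

\bibitem{Ha} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{Hat} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991).

\bibitem{HJ} H.~Holm and P.~J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring}, J. London Math. Soc. (2) \textbf{106} (2022).

\bibitem{HJ2} H.~Holm and P.~J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring -- compact and perfect objects}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{IKM} O.~Iyama, K.~Kato, and J.~Miyachi, \emph{Derived categories of $N$-complexes}, J. London Math. Soc. (2) \textbf{96} (2017).

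\bibitem{Ja} G.~Jasso, \emph{$Q$-shaped derived categories as derived categories of differential graded bimodules}, arXiv:2501.08255.

\bibitem{Ka} M.~Kauer, \emph{Derived equivalence of graph algebras}, Contemp. Math. \textbf{229}, Amer. Math. Soc., 1998.

\bibitem{LP} Y.~Lekili and A.~Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. \textbf{376} (2020); arXiv:1801.06370.

\bibitem{OPS} S.~Opper, P.-G. Plamondon, and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659 (the version treating graded algebras).

\bibitem{OZ} S.~Opper and A.~Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, Adv. Math. \textbf{402} (2022); arXiv:2103.12049.

\bibitem{Ri} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989).

\bibitem{Sch} S.~Schroll, \emph{Trivial extensions of gentle algebras and Brauer graph algebras}, J. Algebra \textbf{444} (2015).

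\bibitem{Sl} A.~Slaftsos, \emph{Silting t-structures in $Q$-shaped derived categories}, arXiv:2606.20447.

\bibitem{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007).

\bibitem{Ya} K.~Yamaura, \emph{Realizing stable categories as derived categories}, Adv. Math. \textbf{248} (2013).

\end{thebibliography}

\end{document}
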